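\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}

\begin{document}

\title[Prime patterns with repeated leading terms]{Polynomial patterns in the primes with repeated leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

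\subjclass{11B30, 11N32}

\begin{abstract}
Let $P_1,\dots,P_k$ be integer polynomials of degree at most $d$. Tao and Ziegler obtained the expected asymptotic for the number of $n,m$ with $n+P_1(m),\dots,n+P_k(m)$ all prime, provided that the degree $d$ components of the $P_i$ are distinct. We allow these components to repeat. The asymptotic holds if every difference $P_i-P_j$ has degree greater than $2d/15$, and any $l$ of the polynomials with a common degree $d$ component have differences of $l-1$ distinct degrees. For $d\le 7$ this includes every pattern with non-constant differences in which no three polynomials share a degree $d$ component. On the density hypothesis, $2d/15$ can be replaced by $0$.

The proof has three ingredients. The first is a generalized von Neumann theorem which treats a cluster of nearby polynomials as one function of two variables. The second is a degree lowering argument, which leaves only one short direction in the controlling norm. The third is an estimate for short sums of the von Mangoldt function weighted by a nilsequence in two variables, valid for sums of length $X^{2/15+\eps}$.
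\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$, and let $P_1,\dots,P_k\in\Z[m_1,\dots,m_r]$ have degree at most $d$ and non-constant pairwise differences. When $M\to\infty$ and $M=o(N^{1/d})$, the Bateman--Horn heuristic predicts that
\begin{equation}\label{asym}
\E_{n\in[N]}\E_{m\in[M]^r}\prod_{i=1}^k\Lambda(n+P_i(m))=\prod_p\beta_p+o(1).
\end{equation}
Here $\Lambda$ is the von Mangoldt function, and
$$\beta_p\coloneqq\E_{n\in\Z/p\Z}\E_{m\in(\Z/p\Z)^r}\prod_{i=1}^k\frac p{p-1}1_{p\nmid n+P_i(m)}=1+O(p^{-2}).$$
For $d=1$ and $M$ close to $N$, this is due to Green, Tao and Ziegler \cite{gt-linear}, \cite{gt-mobius}, \cite{gtz}. In higher degree, Tao and Ziegler first showed that there are infinitely many prime patterns when all $P_i(0)$ vanish \cite{tz-acta}, and later proved the following.

\begin{theorem}[{\cite[Theorem 1.4]{tz}}]\label{tz-thm}
If the degree $d$ components of the $P_i$ are distinct, and $M/N^{1/d}$ tends to zero slowly enough, then \eqref{asym} holds.
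\end{theorem}

They also treated the triple $0,m,P(m)$ with $2\le\deg P\le5$ (any degree on GRH), and indicated a few similar cases. Matthiesen, Ter\"av\"ainen and Wang \cite{mtw} saved an arbitrary power of $\log N$ in the error term for $r=1$, under the same hypothesis of distinct leading terms.

That hypothesis is there because a difference $P_i-P_j$ of degree $e$ places two of the primes at distance $O(M^e)$. The method of \cite{tz} then calls for Gowers uniformity of the primes in almost all intervals of that length. Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen \cite{mrstt} have proved such uniformity for lengths $N^{1/3+\eps}$. As foreseen in \cite{tz}, this gives \eqref{asym} when every such $M^e$ exceeds $N^{1/3+\eps}$. The purpose of this paper is to go below the exponent $1/3$.

\begin{definition}
The pairwise differences of $l\ge1$ polynomials have at most $l-1$ distinct degrees. A family is \emph{graded} if it is empty, or if its differences are non-constant and have exactly $l-1$ distinct degrees.
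\end{definition}

Any two polynomials with non-constant difference form a graded family. So do polynomials of distinct degrees, and so does $0,m,m^3,m^3+m^2$. By the ultrametric inequality for degrees, subfamilies of a graded family are graded, and a graded family with $l\ge2$ has a unique \emph{closest pair}, whose difference has least degree.

Call $c\in[2,3]$ a \emph{density exponent} if, for all fixed $\eps,B>0$ and all characters $\chi$ of modulus at most $\log^BT$, the number of zeros of $L(s,\chi)$ with $\Re s\ge\sigma\ge1/2$ and $|\Im s|\le T$ is $O(T^{c(1-\sigma)+\eps})$. By the work of Guth and Maynard \cite{gm}, $30/13$ is a density exponent; see Appendix \ref{app}. The density hypothesis, a consequence of GRH, gives $c=2$.

\begin{theorem}[Main theorem]\label{main}
Let $\vartheta>0$, and suppose that $M\ge N^{\vartheta-o(1)}$ and $M=o(N^{1/d})$. Put $e_i\coloneqq\min_{j\ne i}\deg(P_i-P_j)$, and assume that $\vartheta e_i>2/15$ for all $i$. Call $P_i$ \emph{crowded} if $\vartheta e_i\le1/3$. Then \eqref{asym} holds in each of the following cases.
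\begin{itemize}
\item[(a)] The crowded polynomials form a graded family.
\item[(b)] One has $\vartheta=1/d$ and $M\ge N^{1/d}\log^{-A}N$ for some fixed $A$, and the crowded polynomials with any given degree $d$ component form a graded family.
\end{itemize}
More generally, $2/15$ may be replaced by $1-2/c$ for any density exponent $c$.
\end{theorem}

In Theorem \ref{tz-thm} no polynomial is crowded. Case (b) places no restriction on algebraic relations that involve several leading terms. For instance, it applies to
$$n+jm^7,\qquad n+jm^7+m\qquad(0\le j\le J),$$
an arithmetic progression of pairs of primes, each pair having diameter at most $N^{1/7}$. Taking $M=N^{1/d}/\log N$, we obtain

\begin{corollary}
Let $d\le7$, or assume the density hypothesis. Suppose that the $P_i$ with any given degree $d$ component form a graded family, as happens whenever no three of them share that component. If all $\beta_p$ are non-zero, then $n+P_1(m),\dots,n+P_k(m)$ are simultaneously prime for infinitely many $n,m$.
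\end{corollary}

One would like \eqref{asym} for all patterns with non-constant differences, and we do not prove this. There are two obstacles. For the pattern $0,m,m^d$, the formula \eqref{asym} is essentially the prime number theorem in almost all intervals of length $M$, and $2/15$ is the exponent obtained for that problem in \cite{gm}. For the pattern $0,m,2m,m^3$, it amounts to counting three-term progressions of primes with step below $N^{1/3}$, which our method does not reach even on GRH.

Here is an outline of the proof. The transference principle of \cite{tz} replaces $\Lambda$ by bounded functions. The usual PET induction controls their average by box norms with many short directions (compare \cite{kkl}), and we cannot estimate those norms for the primes. In Sections \ref{sec-cluster} and \ref{sec-lower} we show that one short direction suffices, all the others being of length about $M^d$. For this we adapt the degree lowering method of Peluse and Prendiville \cite{pp}, \cite{peluse}, with frequencies that vary in space as in Frantzikinakis and Kuca \cite{fk}. The removal of structured weights by repeated differencing goes back to Frantzikinakis \cite{fra}.

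The arithmetic input is Theorem \ref{short}. In its type II sums we read $m'n'-mn=h$ as a determinant equation, a classical point of view (see e.g.\ \cite{dfi}). The vectors $(m,n')$ and $(m',n)$ lie in a common thin sector, and we move them independently along short lattice vectors of that sector. This resembles the use of short progressions near a hyperbola in \cite{mstt}, but it works for arbitrarily small powers of $X$. Zeros of $L$-functions enter only through the major arcs.

\subsection{Notation}
We write $[N]=\{1,\dots,\lfloor N\rfloor\}$, $[A,B]$ for a discrete interval, $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance to $\Z$. Progressions and their sums are multisets, and $d_{TV}$ is total variation distance. Let $\cC$ be complex conjugation, $\Delta_hf(z)=f(z+h)\overline{f(z)}$, and $\Delta_{(h_1,\dots,h_s)}=\Delta_{h_1}\cdots\Delta_{h_s}$. Box norms are defined by
$$\|f\|_{Q_1,\dots,Q_s}^{2^s}\coloneqq\E_z\E_{h_i\in Q_i-Q_i}\Delta_hf(z),$$
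and we write $U^s_Q$ when every $Q_i$ equals $Q$. A \emph{dual function} for this norm is a function $\E_h\prod_{\omega\in\{0,1\}^s\setminus\{0\}}g_\omega(z+\omega\cdot h)$ with the $g_\omega$ bounded. We use the Cauchy--Schwarz--Gowers inequality, and also
\begin{equation}\label{box}
\Big|\E_{k_1,\dots,k_n}F(k)\prod_{i=1}^nb_i(k)\Big|^{2^n}\le\E_{k^0,k^1}\prod_{\omega\in\{0,1\}^n}\cC^{|\omega|}F(k^\omega),
\end{equation}
where $|b_i|\le1$, $b_i$ is independent of $k_i$, and $k^\omega=(k_i^{\omega_i})_i$; see \cite[Appendix B]{gt-linear}. Nilsequences $F(g(n)\Gamma)$ are polynomial nilsequences, with the terminology of \cite{gt-ratner}.

In Sections \ref{sec-cluster}, \ref{sec-lower} and \ref{sec-w}, $N$ runs through a sequence and limits are taken along a non-principal ultrafilter. Thus a non-negative quantity is either $o(1)$ or $\gg1$. We put $W=\prod_{p\le w}p$, where $w\to\infty$ sufficiently slowly. An integer is \emph{tame} if it is $O(W^{O(1)})$, and a polynomial is tame if it has degree at most $d$ and tame integer coefficients.

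\section{Controlling clusters by local Gowers norms}\label{sec-cluster}

Let $M$ be an integer of size at least a fixed power of $N$, with $M^d\le N$. We work on
$$\Omega=(\Z/N\Z\times K)\times(\Z/M\Z)^r,$$
where $K$ is an arbitrary finite set of passive parameters. Points are written $z=(y,m)$, and $\Z\times\Z^r$ acts by translation, trivially on $K$. We identify $(\Z/M\Z)^r$ with $[M]^r$. All shifts in $m$ can be taken of size $o(M)$, so wraparound is negligible.

We use the following families of progressions, which we call \emph{scales}:
$$\cY_e=\{q[-M^e/B,M^e/B]\times\{0\}\},\qquad\cM=\{\{0\}\times(q[-M/B,M/B])^r\},$$
with $q,B$ positive and tame, and the family $\cY_e+\cM$ of sums. Say that $Q'$ \emph{refines} $Q$ if $d_{TV}(Q,Q+h)=o(1)$ for all $h\in Q'$. Finitely many members of a scale have a common refinement in it. On bounded functions, refining a direction does not decrease a box norm, up to $o(1)$: replace $Q$ by $Q+Q'$ and apply Cauchy--Schwarz--Gowers.

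A bounded function is \emph{null for} $(\cS_1,\dots,\cS_s)$ if $\|f\|_{Q_1,\dots,Q_s}=o(1)$ whenever $Q_i\in\cS_i$. If all $\cS_i$ equal $\cS$ we say that it is $U^s(\cS)$\emph{-null}. Let $Z_s(\cS)$ be the set of bounded $f$ with $\langle f,v\rangle=o(1)$ for all $U^s(\cS)$-null $v$. Note that $Z_s(\cS)\subset Z_{s+1}(\cS)$.

Bounded functions, modulo those of $L^2$ norm $o(1)$, form $L^\infty$ of a Loeb probability space. A \emph{factor} is a unital subalgebra closed under conjugation and $L^2$ limits; it has a conditional expectation which preserves boundedness. A factor is \emph{stable} if it is translation invariant, and contains $\E_af_a$ whenever it contains $f_a$ for every choice of $a=a(N)$.

\begin{lemma}\label{factor}
Let $\cS$ be a scale and $s\ge1$.
\begin{itemize}
\item[(i)] $Z_s(\cS)$ is a stable factor. Multiplication by its elements preserves $U^s(\cS)$-nullity.
\item[(ii)] Finitely many elements of $Z_s(\cS)$ can be approximated in $L^2$, to any fixed accuracy, by bounded functions with the following property. If $F$ is a product of boundedly many of their translates and conjugates, then
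\begin{equation}\label{anti}
|\langle F,v\rangle|\ll\|v\|_{U^s_Q}+o(1)\qquad(|v|\le1)
\end{equation}
for all sufficiently fine $Q\in\cS$, with a constant independent of $Q$ and of the translations.
\item[(iii)] If $\cZ$ is a stable factor, each $f\in\cZ$ is the sum of an element of $\cZ\cap Z_s(\cS)$ and a $U^s(\cS)$-null element of $\cZ$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider finitely many dual functions of order $s$ along members of $\cS$, and a common refinement $Q$. In each of them we may add the same $h'\in(Q-Q)^s$ to the averaging variable, with uniform error $o(1)$. A product of their translates thereby becomes an average of dual functions along $Q$, which gives \eqref{anti}. So null functions are orthogonal to the algebra generated by dual functions. Conversely, a function orthogonal to its own dual functions is null. Hence $Z_s(\cS)$ is the closure of this algebra, and the null functions are its orthogonal complement. This proves (i) and (ii), closure under averages being clear from the definition.

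For (iii), subtract from $f$ its conditional expectation on $\cZ\cap Z_s(\cS)$. The remainder lies in $\cZ$, so its own dual functions lie in $\cZ\cap Z_s(\cS)$, and it is orthogonal to them.
\end{proof}

We need three results from the literature, stated in the present language. A bounded function is \emph{anti-uniform} for a box norm if it obeys \eqref{anti} for that norm. For a symmetric progression $Q$, we write $\eps Q$ for the progression with all lengths multiplied by $\eps$.

\begin{theorem}\label{tools}
\leavevmode
\begin{itemize}
\item[(i)] \textup{(Concatenation for box norms \cite{tz-concat}.)} Let $F$ be anti-uniform for both $Q_1,\dots,Q_a$ and $Q_1',\dots,Q_b'$, these being symmetric progressions of bounded rank. If $|v|\le1$ and $|\langle F,v\rangle|\ge\delta$, then the box norm of $v$ in the $ab$ directions $\eps Q_i+\eps Q_j'$ is at least $\eps$. Here $\eps>0$ depends only on $\delta,a,b$, the ranks and the implied constants.
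\item[(ii)] \textup{(\cite[Theorem 2.5]{tz}.)} Let $S_1,\dots,S_D$ be non-zero tame polynomials in $r'$ variables with degrees in $[e-1,d-1]$, and let $M'\asymp M/B$ with $B$ tame. If $f$ is bounded and
$$\E_{n\in[M']^{r'}}\|f\|_{S_1(n)[-M',M'],\dots,S_D(n)[-M',M']}\gg1,$$
the shifts acting on $y$, then $f$ is not $U^t(\cY_e)$-null, for some $t=O_{d,r',D}(1)$.
\item[(iii)] \textup{(The inverse theorem and its converse \cite{gtz}.)} A bounded $f$ fails to be $U^s(\cS)$-null if and only if
$$\E_z|\E_{h\in Q}f(z+h)\Psi_z(h)|\gg1$$
for some $Q\in\cS$ and nilsequences $\Psi_z$ of degree less than $s$ and bounded complexity. This property survives refinement of $Q$.
\end{itemize}
\end{theorem}

Part (ii) is stated in \cite{tz} for real functions on a cyclic group. To pass to $\Omega$, take real and imaginary parts, repeat each $\Z$-orbit many times, and join the resulting cycles end to end. In (iii) the inverse theorem is applied on translates of a progression, which in higher rank is first embedded in an interval by a Freiman isomorphism.

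For a polynomial $S$ put $f^S(y,m)\coloneqq f(y+S(m),m)$. This operation preserves all norms in the $y$ direction, and hence preserves $Z_t(\cY_e)$.

\begin{lemma}[Shearing]\label{shear}
Let $S$ be tame of degree at most $e$.
\begin{itemize}
\item[(i)] If $f\in Z_t(\cY_e+\cM)$, then $f^S\in Z_{te}(\cM)$.
\item[(ii)] If $f\in Z_1(\cY_e)$, then $f^S$ is $U^s(\cM)$-null if and only if $f$ is, and $f^S\in Z_s(\cM)$ if and only if $f\in Z_s(\cM)$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $Q_1\in\cY_e$, the increments $S(m+j)-S(m)$ with $j$ in a sufficiently fine $Q_2\in\cM$ move $Q_1$ by $o(1)$ in total variation.

For (i), suppose $|\langle f^S,v\rangle|\gg1$. Then $v^{-S}$ is not $U^t(\cY_e+\cM)$-null, so it correlates with nilsequences $\Psi_z(u,j)$ on translates of such a $Q_1+Q_2$. Replace $u$ by $u+S(m+j)-S(m)$ and then fix $u$. We find that $v$ correlates on translates of $Q_2$ with nilsequences of degree at most $(t-1)e$, so $v$ is not $U^{te}(\cM)$-null.

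For (ii), approximate $f$ by a function that is pointwise almost invariant under some member of $\cY_e$. For this function, shearing changes the $U^s_{Q_2}$ norm by $o(1)$ once $Q_2$ is fine enough. This gives the claim about nullity. Now let $f\in Z_s(\cM)$, and let $v\in Z_1(\cY_e)$ be the null part of $f^S$ given by Lemma \ref{factor}(iii). Then $\|v\|_2^2=\langle f,v^{-S}\rangle+o(1)=o(1)$.
\end{proof}

For tame polynomials $R_1,\dots,R_k$ with non-constant differences, write
$$\cA(\Phi_1,\dots,\Phi_k)\coloneqq\E_{y,m}\prod_{i=1}^k\Phi_i(y+R_i(m),m).$$

\begin{proposition}[Generalized von Neumann theorem]\label{gvn}
Let $k\ge2$ and $\Phi_1,\dots,\Phi_k\in Z_s(\cM)$, and suppose that $\deg(R_i-R_1)\ge e\ge1$ for $i>1$. If $|\cA(\Phi_1,\dot{}\kern-0.1em\dots,\Phi_k)|\gg1$, then $\Phi_1$ is not $U^t(\cY_e+\cM)$-null, for some $t=O_{d,k,r,s}(1)$.
\end{proposition}

\begin{proof}
We may take $s\ge2$. We shall apply Lemma \ref{factor}(ii) boundedly often, each time approximating only the factor that is being removed. The resulting lower bounds do not depend on $Q$. So one sufficiently fine $Q=(q[-M',M'])^r$ serves throughout.

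\emph{Reduction to a linear system.} We maintain an inequality
$$\E_h\Big|\E_{y,m}\prod_\alpha\Phi_{\alpha,h}(y+R_\alpha(m,h),m)\Big|\gg1.$$
Here $h$ ranges over a power of $Q-Q$, the $R_\alpha$ are tame, and each $\Phi_{\alpha,h}$ is a product of translates of the $\Phi_i$ and their conjugates. A distinguished node $\alpha_0$ carries $\Phi_1$. Nodes whose polynomials differ by a function of $h$ alone are amalgamated. We also maintain:
\begin{itemize}
\item[$(*)$] for $\alpha\ne\alpha_0$, the difference $R_\alpha-R_{\alpha_0}$ depends on $m$, and its leading form in $m$ has total degree at least $e$ in $(m,h)$.
\end{itemize}

Suppose that one of these differences is nonlinear in $m$. Choose $\beta$ so that $R_\beta-R_{\alpha_0}$ has maximal degree in $m$, and shift $y$ to make $R_\beta=0$. Remove the node $\beta$ using \eqref{anti}. Each other node is replaced by $2^s$ nodes, with polynomials $R_\alpha(m+\omega\cdot j,h)$, where $j$ is a new set of parameters. The copy of $\alpha_0$ with $\omega=0$ remains distinguished. The new differences are
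$$(R_\alpha-R_{\alpha_0})(m+\omega\cdot j,h)+\big(R_{\alpha_0}(m+\omega\cdot j,h)-R_{\alpha_0}(m,h)\big).$$
Each summand either vanishes or satisfies $(*)$, because $R_{\alpha_0}$ has degree at least two in $m$. Their leading forms cannot cancel, since the first does not involve $j$ while every term of the second does. Thus $(*)$ persists.

With the nodes $\beta$ chosen as in the PET induction of \cite[\S4]{tz}, the process stops after boundedly many steps. Indeed, the weight used there depends only on leading forms, so it is unaffected by taking $2^s$ shifted copies in place of two.

\emph{The linear system.} We may now assume that $R_{\alpha_0}=0$, and that the other polynomials are $k_\alpha(h)\cdot m+c_\alpha(h)$. By $(*)$, some coordinate $k'_\alpha$ of $k_\alpha$ is non-zero with degree in $[e-1,d-1]$. The factor at $\alpha$ sees a shift by
$$Q_\alpha(h)\coloneqq\{(-k_\alpha(h)\cdot j,j):j\in Q\}$$
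as a shift in its $m$ variable only. We can therefore remove the nodes one at a time by \eqref{anti}. It follows that, for a positive proportion of $h$, the box norm of $\Phi_1$ with $s$ copies of each direction $Q_\alpha(h)$ is $\gg1$.

For such an $h$, form the corresponding dual function of a good approximant to $\Phi_1$ from Lemma \ref{factor}(ii). It correlates with $\Phi_1$, and it is anti-uniform both for this box norm and for $U^s_Q$. By Theorem \ref{tools}(i), $\Phi_1$ has a large box norm in the directions $\eps Q_\alpha(h)+\eps Q$, for some $\eps\gg1$. Such a direction is invariant, up to $O(\eps'/\eps)$ in total variation, under $k'_\alpha(h)q[-\eps'M',\eps'M']\times\{0\}$. So for a small fixed $\eps'$ we may pass to these last directions.

A power of a box norm is an average of non-negative terms over any one of its directions. We may thus enlarge each length $\eps'M'$ to $2M'$, losing a constant factor. Write $h=qn$ and restrict $n$ to one orthant. Theorem \ref{tools}(ii) gives $\|\Phi_1\|_{U^{t'}_{Q'}}\gg1$ for some $Q'\in\cY_e$. Applying Theorem \ref{tools}(i) once more, to the dual function of an approximant as above, gives the claim with $t=st'$.
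\end{proof}

\begin{proposition}[Control of a cluster]\label{cluster}
Let $\Phi_1,\dots,\Phi_k\in Z_s(\cM)$, and let $\emptyset\ne C\subsetneq[k]$. Suppose that $\deg(R_i-R_j)\ge e$ for all $i\in C$ and $j\notin C$. If $|\cA(\Phi_1,\dots,\Phi_k)|\gg1$, then $\prod_{i\in C}\Phi_i^{R_i}$ is not $U^t(\cY_e)$-null, for some $t=O_{d,k,r,s}(1)$.
\end{proposition}

\begin{proof}
We induct on $k$. Suppose first that some $j\notin C$ has $e'\coloneqq\min_{i\ne j}\deg(R_i-R_j)<e$. The minimum is attained at some $j'\notin C$. By Proposition \ref{gvn} and Lemma \ref{factor}(iii), we may assume that $\Phi_j\in Z_{t'}(\cY_{e'}+\cM)$ for a bounded $t'$. By Lemma \ref{shear}(i), the function $\Phi_{j'}\Phi_j^{R_j-R_{j'}}$ lies in $Z_{s'}(\cM)$ for a bounded $s'$. Put this function at the node $j'$, delete $j$, and use the induction hypothesis.

Otherwise, the same two results let us assume, for each $j\notin C$ in turn, that $\Phi_j$ lies in $Z_s(\cM)\cap Z_t(\cY_e+\cM)$. Then $\prod_{j\notin C}\Phi_j^{R_j}$ lies in $Z_t(\cY_e)$, and the claim follows.
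\end{proof}

\section{Degree lowering for graded families}\label{sec-lower}

For the sake of induction we allow a weight, and let the functions vary slowly in $m$.

\begin{proposition}\label{lower}
Let $R_1,\dots,R_l$, $l\ge2$, be a graded family of tame polynomials with $R_2=0$ and closest pair $R_1,R_2$. Let $e$ and $E$ be the least and greatest degrees of a difference. Let $f_i\in Z_1(\cM)$ and $\psi\in Z_e(\cM)\cap Z_1(\cY_E)$, and suppose that
\begin{equation}\label{large}
\Big|\E\,\psi\prod_{i=1}^lf_i^{R_i}\Big|\gg1.
\end{equation}
Then \textup{(a)} $f_1$ is not $U^1(\cY_e)$-null, and \textup{(b)} $\psi$ is not $U^1(\cM)$-null.
\end{proposition}

\begin{proof}
We induct on $l$. By Lemma \ref{shear}(ii), it does not matter which polynomial is normalized to be zero. For the family consisting of the zero polynomial alone, (b) holds for all bounded $\psi$ by the definition of $Z_1(\cM)$.

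Part (b) follows from (a) and the previous case of (b). Indeed, by (a) and Lemma \ref{factor}(iii) we may assume that $f_1\in Z_1(\cY_e)$. Then $f_1^{R_1}$ lies in $Z_1(\cM)$ and can be absorbed into $f_2$.

We now prove (a). Write the average in \eqref{large} as $\E f_1G$, where $G=\psi^{-R_1}\prod_{i>1}f_i^{R_i-R_1}$. Project $G$ to $Z_1(\cM)$, and let $F\in Z_1(\cM)$ be the $U^1(\cY_e)$-null part of the projection. It suffices to show that $\|F\|_2=o(1)$, so suppose otherwise. Then \eqref{large} holds with $f_1=\overline F$. Projections to the factors $Z_1(\cS)$ are limits of averaging operators, so $F$ is an $L^2$ limit of functions
\begin{equation}\label{avg}
2\E_a\pm G(\cdot+a).
\end{equation}

\emph{Initial control.} Let $C$ consist of $1$ and those $i$ with $\deg(R_i-R_1)<E$. Absorb $\psi$ into $f_2$ and apply Proposition \ref{cluster}. Since $\psi\in Z_1(\cY_E)$, Lemma \ref{factor}(i) lets us discard it again. So for some $t$ and some $Q_E\in\cY_E$,
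$$\E_{k\in(Q_E-Q_E)^t}\E\prod_{i\in C}(\Delta_kf_i)^{R_i}\gg1.$$
If $l>2$, then $2\in C$ and $|C|<l$. Treating $k$ as a passive parameter and applying (a) to $C$, we see that $F$ is not null for $(\cY_e,\cY_E,\dots,\cY_E)$. If $l=2$ this is immediate, as $C=\{1\}$ and $e=E$.

Let $n+1\ge1$ be the least number of copies of $\cY_E$ for which $F$ is not null. We will show that $n$ copies suffice, a contradiction.

\emph{Local frequencies.} For suitable $Q\in\cY_e$ and $Q_E\in\cY_E$ we have $\E_k\|\Delta_kF\|_{Q,Q_E}^4\gg1$, where now $k\in(Q_E-Q_E)^n$. Partition all but $o(1)$ of $\Omega$ into a grid of cells $I$, each a translate of $Q_E'+Q_0$. Here $Q_E'\in\cY_E$ refines $Q_E$, and $Q_0\in\cM$ is so fine that $F$ is very close in $L^2$ to a bounded function $\tilde F$ which is independent of $m$ on each cell. We may assume that $Q$ refines $Q_E'$. Then
$$\E_{k,I}\E_{u\in Q-Q}|\E_{z\in I}\Delta_u\Delta_k\tilde F(z)|^2\gg1.$$

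By Plancherel's theorem the inner average is $\int e(\phi u)\,d\sigma(\phi)+o(1)$, for a positive measure $\sigma=\sigma_{k,I}$ on $\R/\Z$ of bounded mass. Its mean square in $u$ is therefore $\iint|\E_{u\in Q}e((\phi-\phi')u)|^2\,d\sigma\,d\sigma+o(1)$. Fixing $\phi'$, we obtain a set $\cG$ of pairs $(k,I)$ of density $\gg1$, and frequencies $\phi_k(I)$, such that
\begin{equation}\label{freq}
\E_{z\in I}|\E_{u\in Q}\Delta_k\tilde F(z+u)e(-\phi_k(I)u)|^2\gg1\qquad((k,I)\in\cG).
\end{equation}
Discard the few pairs for which $\Delta_kF$ and $\Delta_k\tilde F$ are not close on $I$. Then \eqref{freq} holds for $F$ as well. Define $\phi_k(I)$ arbitrarily off $\cG$, and for $z\in I$ put
$$\chi_k(z)\coloneqq1_\cG(k,I)\E_{u\in Q-Q}\Delta_k\tilde F(z+u)e(-\phi_k(I)u).$$
Then $|\E_k\langle\Delta_kF,\chi_k\rangle|\gg1$. Within a cell, $\chi_k$ is independent of $m$, and $\chi_k(z+u)=e(\phi_k(I)u)\chi_k(z)+o(1)$ for $u$ in any refinement of $Q$.

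\emph{A relation between the frequencies.} Write $|k|=k_1+\dots+k_n$. In $\Delta_kF$, replace the factor $F(z+|k|)$ by a close approximation \eqref{avg}, and remove the other factors by \eqref{box}. For some $a$ we obtain
$$\Big|\E_{k^0,k^1}\E_z\prod_{\omega\in\{0,1\}^n}\cC^{|\omega|}\big(G(z+|k^\omega|)\overline{\chi_{k^\omega}(z-a)}\big)\Big|\gg1.$$
With $k^0,k^1$ as passive parameters, this is an average of the form \eqref{large}. Its weight $\tilde\psi$ lies in the same factors as $\psi$, and its first function $\chi$ is the product of the $\chi_{k^\omega}$ factors. The function $\chi$ is supported on the set $\cG'$ where $z-a$ lies in a cell $I$ with all $(k^\omega,I)\in\cG$. There it has frequency
$$\phi=-\sum_\omega(-1)^{|\omega|}\phi_{k^\omega}(I).$$

Partition the range of $m$ into translates of a much finer member of $\cM$, and let $m_0$ be the centre of the translate containing $m$. Put $z_0=(y+R_1(m_0),m_0)$. Outside a set of measure $o(1)$,
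$$\chi^{R_1}(y,m)=\chi(z_0)\psi'(y,m)+o(1),$$
where
$$\psi'(y,m)\coloneqq1_{\cG'}(z_0)\,e\big(\phi(z_0)(R_1(m)-R_1(m_0))\big).$$
The factor $\chi(z_0)$ lies in $Z_1(\cM)$, and we absorb it into the second function. The factor $\psi'$ lies in $Z_{e+1}(\cM)\cap Z_1(\cY_E)$.

Because the family is graded, all differences of $R_2,\dots,R_l$ have degree at least $e+1$. So (b) for that family shows that $\tilde\psi\psi'$ is not $U^1(\cM)$-null, and hence not $U^e(\cM)$-null. As $\tilde\psi\in Z_e(\cM)$, it follows that $\psi'$ is not $U^e(\cM)$-null.

The $e$-fold difference of $R_1$ is a non-zero multilinear form with tame coefficients. Expand the $U^e$ norm of $\psi'$ and apply Weyl's inequality \cite[Lemma 2.1]{tz}. This gives a single tame $q\ge1$ such that $\|q\phi\|\le W^{O(1)}M^{-e}$ on a subset of $\cG'$ of measure $\gg1$. On this subset $e(\phi u)=1+o(1)$ for all $u$ in some refinement $Q'\in\cY_e$ of $Q$.

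\emph{Conclusion.} Fix a suitable $k^1$, write $k=k^0$, and set $\phi'_k=-\sum_{\omega\ne0}(-1)^{|\omega|}\phi_{k^\omega}$. The bound \eqref{freq} for $F$ persists when $Q$ is refined to $Q'$. For a positive proportion of $(k,I)$ we may then replace $\phi_k$ by $\phi'_k$. The other pairs contribute non-negatively, so
$$\Big|\E_{u\in Q'-Q'}\E_z\E_k\Delta_k\Delta_uF(z)e(-\phi'_k(z)u)\Big|\gg1.$$
Each term of $\phi'_k$ omits some $k_i$, and $\phi'_k=0$ if $n=0$. By \eqref{box}, $\|F\|_{Q',Q_E,\dots,Q_E}\gg1$ with $n$ copies of $Q_E$, as required.
\end{proof}

\begin{corollary}\label{control}
Let $R_1,\dots,R_k$ be tame with non-constant differences, and let $f_1,\dots,f_k$ be bounded functions on $\Z/N\Z$ with $|\cA(f_1,\dots,f_k)|\gg1$. Let $(R_i)_{i\in C}$ be graded, with closest pair $R_1,R_2$, and let $e=\deg(R_1-R_2)$.
\begin{itemize}
\item[(a)] If $C=[k]$, then $f_1$ is not $U^1(\cY_e)$-null.
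\item[(b)] If $C\ne[k]$ and $\deg(R_i-R_j)=d$ for all $i\in C$, $j\notin C$, then $f_1$ is not null for $(\cY_e,\cY_d,\dots,\cY_d)$, with $O_{d,k,r}(1)$ copies of $\cY_d$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) is Proposition \ref{lower}(a) with $\psi=1$. For (b), expand the norm given by Proposition \ref{cluster}, and apply Proposition \ref{lower}(a) to the derivatives $\Delta_hf_i$, $i\in C$, with $h$ passive.
\end{proof}

\section{Short sums of the von Mangoldt function}\label{sec-short}

Following \cite{mrstt}, for large $X$ we put $\Lambda^\sharp(n)=\frac\Pi{\varphi(\Pi)}1_{(n,\Pi)=1}$, where $\Pi$ is the product of the primes below $\exp(\log^{1/10}X)$. In this section a quantity is \emph{negligible} if it is $O_A(\log^{-A}X)$ for every $A$.

\begin{theorem}\label{short}
Let $c$ be a density exponent, let $\theta>1-2/c$, and let $X^\theta\le H\le X/2$. Let $\Psi$ be a nilsequence on $\Z^2$ of bounded degree and complexity. Let $I\subset[X,2X]$ and $J\subset[-H,H]$ be progressions of step at most $\log X$. Then
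$$\frac1X\sum_{x\in I}\Big|\frac1H\sum_{h\in J}(\Lambda-\Lambda^\sharp)(x+h)\Psi(x,h)\Big|^2$$
is negligible, uniformly in $\Psi$, $I$ and $J$.
\end{theorem}

By subdividing $J$ and translating $x$, we may assume that $H=X^\theta$ with $\theta<1/2$, and that $x\asymp X$. Let $\eta>0$ be small. Split $\mu$ and $\Lambda$ at $X^\eta$ with a smooth cutoff. For $n\asymp X$, Vaughan's identity reads
$$\Lambda=(\mu_\le*\log-\mu_\le*\Lambda_\le*1)+\mu_>*\Lambda_>*1.$$
We compare the bracket with $\Lambda^\sharp$, and estimate the last term by itself.

\subsection{The type I terms}
By the fundamental lemma of the sieve, $\Lambda^\sharp$ is a divisor sum of level $X^\eta$, up to an error that is negligible in mean square. Thus the bracket minus $\Lambda^\sharp$ may be replaced by $F_1(n)\log n+F_2(n)$. Each $F_i$ has the form
$$F(n)=\sum_{a\mid n,\ a\ll X^{2\eta}}\lambda_a=\sum_q\hat\lambda(q)c_q(n),\qquad\hat\lambda(q)=\sum_{q\mid a}\frac{\lambda_a}a,$$
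with $\lambda_a\ll\log^{O(1)}X$ and $c_q$ the Ramanujan sum. We always have $\hat\lambda(q)\ll q^{-1}\log^{O(1)}X$. For $q\le\log^BX$, with $B$ fixed, $\hat\lambda(q)$ is negligible: by the prime number theorem the only main terms are $\mu(q)/\varphi(q)$ from $\mu_\le*\log$ and from $\Lambda^\sharp$, and they cancel.

We claim that the normalized $U^s$ norm of $F$ on any interval of length $\asymp H$ is negligible, if $\eta$ is small in terms of $s$ and $\theta$. Only $q>\log^BX$ need be considered. Expand the $2^s$-th power of the norm, and replace each periodic average by a complete one; the total error is $X^{O_s(\eta)}/H$. By Rankin's trick with exponent $\rho=2^{-s-1}$, what remains is at most
$$(\log X)^{O_s(1)-\rho B}\prod_p\sum_{(j_\omega)}p^{\rho\sum j_\omega}\Big|\E_{n,h}\prod_{\omega\in\{0,1\}^s}p^{-j_\omega}c_{p^{j_\omega}}(n+\omega\cdot h)\Big|.$$
The average vanishes if exactly one $j_\omega$ is positive. If two or more are positive, it is $O(p^{-1-\max j_\omega})$, as the forms are pairwise independent. So the product converges, and the claim follows.

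Now truncate $F$ at height $\log^{B'}X$. By Shiu's bound for a high moment of the divisor function $\tau$, the discarded part is $O(\log^{-jB'}X)$ in $L^{2^s}$, for any fixed $j$ once $B'$ is large. The converse to the inverse theorem has polynomial bounds \cite[Appendix B]{lss}. Taking $j$ large, we conclude that $F$ has negligible correlation with every nilsequence of degree less than $s$ and bounded complexity. Fourier expansion of $1_J$ and partial summation now dispose of the type I terms, for each $x$.

\subsection{Major arcs}
A smooth dyadic partition writes $\mu_>*\Lambda_>*1$ as a sum of $O(\log^3X)$ functions $\xi=a_1*a_2*a_3$. Here $a_1,a_2,a_3$ are $\mu,\Lambda,1$ smoothly localized at $N_1,N_2,N_3$, with $N_1N_2N_3\asymp X$ and $N_1,N_2\gg X^\eta$.

\begin{lemma}\label{major}
Let $q\le\log^BX$, $a\in\Z$ and $H'\ll H$. Then
$$\frac1X\sum_{x\asymp X}\Big|\frac1H\sum_{x<n\le x+H',\ n\equiv a\ (q)}\xi(n)\Big|^2$$
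is negligible.
\end{lemma}

\begin{proof}
From each of the three variables split off its largest divisor composed of primes dividing $q$. The sum of $1/b$ over $b\mid q^\infty$ with $b>Y$ is $O(qY^{-1/2})$. So by Cauchy--Schwarz we may assume that these divisors are at most a power of $\log X$, and then fix them. This changes the $N_i$ and $H'$ by logarithmic factors, and the congruence can now be expanded in characters $\chi$ modulo $q$.

Put $A_i(t)=\sum_na_i(n)\chi(n)n^{-1-it}$ and $T=X^{2/c-\eps}$, with $\eps$ so small that $X^{1+3\eps}/H\le T$. Smooth $\xi\chi$ multiplicatively at scale $X^\eps/T$. This changes each short sum by $O(HX^{-\eps})$. By Plancherel's theorem it remains to show that $\int_{-T}^T|A_1A_2A_3|^2\,dt$ is negligible.

Take $\eps_2$ small, and $\eps_1$ much smaller. Let $\sigma(t)$ be the maximum of $1/2$ and the real parts of the zeros of $L(s,\chi)$ with ordinate within $2X^{\eps_1}$ of $t$. Suppose that $|t|\ge3X^{\eps_1}$. The standard bounds in a zero-free rectangle give $L^{\pm1},L'/L\ll X^{\eps_1}$ for $\Re s\ge\sigma(t)+\eps_1$ and $|\Im s-t|\le X^{\eps_1}$. By Mellin inversion,
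$$A_1A_2A_3(t)\ll X^{\sigma(t)-1+O(\eps_1)}.$$
The set where $\sigma(t)\ge\sigma$ is covered by $X^{O(\eps_1)}T^{c(1-\sigma)}$ unit intervals. So those $t$ with $\sigma(t)\le1-\eps_2$ contribute $O(X^{O(\eps_1)-c\eps\eps_2})$.

The remaining $t$, including $|t|<3X^{\eps_1}$, lie in $X^{O(\eps_2)}$ unit intervals. There $A_1(t)$ is negligible, by the Vinogradov--Korobov region and Siegel's theorem. For $Y\ge X^{\eta/2}$ and $|t|\le X$ one has $\sum_{Y<n\le2Y}n^{it}\ll Y/(1+|t|)+Y^{1-\eta'}$, where $\eta'>0$ depends on $\eta$. Hence, if $\eps_2$ is small, the Hal\'asz--Montgomery inequality bounds the integral of $|A_2A_3|^2$ over these intervals by $\log^{O(1)}X$.
\end{proof}

\subsection{Minor arcs}
The next proposition applies to $\xi=a_1*(a_2*a_3)$, but it holds for arbitrary coefficients.

\begin{proposition}[Type II estimate]\label{minor}
Let $X^\eta\ll L\le L'$ with $LL'\asymp X$, let $X^\eta\le H\le X^{1/2}$, and let $\log X\le\cL\le\log^{O(1)}X$. Let $\xi=\alpha*\beta$, where $\alpha,\beta$ are bounded by $\cL$ and supported on $m\asymp L$ and $n\asymp L'$. Let $F(g(x,h)\Gamma)$ be a nilsequence of bounded degree and dimension, with complexity and Lipschitz norm at most $\cL$, and $\int F=0$. Let $\mathcal B\subset\Z\times[-H,H]$ be a product of two progressions of step $q\le\cL$. Suppose that
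\begin{equation}\label{hyp}
\Big|\sum_{(x,h)\in\mathcal B}\xi(x)\overline{\xi(x+h)}F(g(x,h)\Gamma)\Big|\ge XH/\cL.
\end{equation}
Then there is a non-trivial horizontal character $\pi$ of size $\cL^{O(1)}$ such that $\pi\circ g=\sum c_{ij}x^ih^j$ with
\begin{equation}\label{smooth}
\|c_{ij}\|\le\cL^{O(1)}X^{-i}H^{-j}\qquad(i+j\ge1).
\end{equation}
The exponents depend only on the degree and dimension.
\end{proposition}

\begin{proof}
Write $x=mn$ and $x+h=m'n'$, and group the variables as $v=(m,n')$, $v'=(m',n)$. Then $x$ and $h$ are the bilinear forms
$$x(v,v')=v_1v_2',\qquad h(v,v')=v_1'v_2-v_1v_2',$$
and the coefficient factors as $A(v)A'(v')$.

\emph{Localization to sectors.} Cut the range of the slope $v_2/v_1\asymp L'/L$ into $T\asymp X/H$ intervals $J$ of length $H/L^2$. Pick $\sigma_J\in J$, and put
$$\cT_J(\rho)\coloneqq\{(a,b)\in\Z^2:|a|\le\rho L,\ |b-\sigma_Ja|\le\rho H/L\}.$$
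On $\cT_J(\rho)\times\cT_J(\rho')$ we have $x\ll\rho\rho'X$ and $h\ll\rho\rho'H$. Let $A_J$ be the restriction of $A$ to slopes in $J$, and let $S_J$ be the corresponding part of the sum \eqref{hyp}. In $S_J$ both vectors lie in $\cT_J(C)$, for a constant $C$.

If $\cT_J(2C)$ lies on a line, then $S_J$ contains only terms with $h=0$. All such terms contribute $O(X\cL^{O(1)})$, and we discard these $J$. For the other $J$, convexity gives $|\cT_J(2C)|\ll H$.

\emph{Shifts along short vectors.} Put $K=X^{\eta/10}$ and $K'=K/\cL^{C'}$, with $C'$ large. Given $u,u'\in\cT_J(1/K)$, replace $v,v'$ in $S_J$ by $v+jqu$, $v'+j'qu'$, and average over $j,j'\in[K']$. These shifts preserve $(x,h)$ modulo $q$, and move $x/X$ and $h/H$ by $O(qK'/K)$. So we may evaluate $1_{\mathcal B}$ at the unshifted point. The error is at most a quantity $E_J$, independent of $u,u'$, which counts the terms near the boundary of $\mathcal B$. By Cauchy--Schwarz and the moment bounds for $\tau$, we have $\sum_JE_J\le XH/(4\cL)$ if $C'$ is large.

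It follows that $|S_J|-E_J\gg H^2/\cL$ for at least $\cL^{-O(1)}T$ intervals $J$. For each such $J$ and \emph{every} $u,u'\in\cT_J(1/K)$, there are $v,v'\in\cT_J(2C)$ such that
$$\big|\E_{j,j'}A_J(v+jqu)A'(v'+j'qu')F(g(z(j,j'))\Gamma)\big|\ge\cL^{-O(1)},$$
where $z(j,j')=(x,h)(v+jqu,v'+j'qu')$. Remove $A_J$ and $A'$ by \eqref{box}. Since $\int F=0$, the sequence $(g(z(j_a,j'_b))\Gamma)_{a,b\in\{0,1\}}$ on $[K']^4$ fails to be $\cL^{-O(1)}$-equidistributed in $(G/\Gamma)^4$.

Apply the quantitative Leibman theorem \cite[Theorem 8.6]{gt-ratner}. A monomial involving both $j_a$ and $j_b'$ comes from only one of the four components. So there is a non-trivial horizontal character $\pi$ of $G/\Gamma$, of size $\cL^{O(1)}$, such that
\begin{equation}\label{mixed}
\big\|\text{coefficient of }(jj')^n\text{ in }\pi\circ g(z(j,j'))\big\|\le\cL^{O(1)}K^{-2n}
\end{equation}
for all $n\ge1$.

\emph{Counting short vectors.} By van der Corput's form of Minkowski's theorem, $\cT_J(1/K)$ has $\gg H/K^2$ elements. Select $\asymp H/K^2$ of them for each $J$. By pigeonholing, a single $\pi$ works for at least $\cL^{-O(1)}T(H/K^2)^2$ selected triples $(J,u,u')$.

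Next we remove vectors with small first coordinate. The number of pairs $(J,u)$ with $u_1=0$ is $O(T+TH/(KL))$, which is smaller than $TH/K^2$ by a power of $X$. Given $u_1\ne0$, there are $O(|u_1|L'/L)$ choices of $u_2$, and then $O(L/(K|u_1|))$ choices of $J$. Thus $O(\rho X/K^2)=O(\rho TH/K^2)$ pairs have $0<|u_1|\le\rho L/K$. Taking $\rho=\cL^{-O(1)}$ small enough, we may assume that $|u_1|,|u_1'|>\rho L/K$.

Now each $u$ belongs to $O(1/\rho)$ intervals $J$, and $u_2,u_2'\ne0$. A given value of $(x,h)(u,u')$ therefore arises from $O(\rho^{-1}\tau(|x|)\tau(|x+h|))$ triples. By Cauchy--Schwarz, these values form a set $\mathcal D$ of density $\cL^{-O(1)}$ in a box centred at the origin with sides $\asymp X/K^2$ and $\asymp H/K^2$.

\emph{Recovering the coefficients.} Let $R_n$ be the homogeneous part of $\pi\circ g$ of degree $n$. We prove \eqref{smooth} by downward induction on $n=i+j$, multiplying $\pi$ by a positive integer of size $\cL^{O(1)}$ at each step.

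In \eqref{mixed}, the parts of degree less than $n$ contribute nothing. The part $R_n$ contributes $q^{2n}R_n((x,h)(u,u'))$. By the induction hypothesis, the parts of higher degree contribute an integer plus $O(\cL^{O(1)}K^{-2n})$. Hence
$$\|q^{2n}R_n(x,h)\|\le\cL^{O(1)}K^{-2n}\qquad((x,h)\in\mathcal D).$$
Apply the recurrence lemma \cite[Lemma 4.5]{gt-ratner}, first in $x$ and then in $h$. It gives $1\le q'\le\cL^{O(1)}$ such that, for $i+j=n$,
$$\|q'c_{ij}\|\le\cL^{O(1)}K^{-2n}(X/K^2)^{-i}(H/K^2)^{-j}=\cL^{O(1)}X^{-i}H^{-j}.\qedhere$$
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{short}}
Replace $\Lambda-\Lambda^\sharp$ by one of the functions $\xi$. Expand the square, fix one of the two shifts, and change variables. It suffices to show that
\begin{equation}\label{goal}
\frac1{XH}\sum_{(x,h)\in\mathcal B}\xi(x)\overline{\xi(x+h)}F(g(x,h)\Gamma)
\end{equation}
is negligible. Here the nilsequence has bounded degree and complexity, and $\mathcal B$ is a product of progressions of step at most $\log X$, with $x\asymp X$ and $h\ll H$.

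We use the factorization argument of \cite[\S2]{gt-mobius}. Given large $A,B$, iteration of \cite[Proposition 9.2]{gt-ratner} produces $\cL\in[\log^AX,\log^{O_{A,B}(1)}X]$ and a factorization $g=\epsilon g'\gamma$ on our box. The sequence $\epsilon$ is $\cL$-smooth, and $\gamma$ is $\cL$-rational with period at most $\cL$. The sequence $g'$ takes values in an $\cL$-rational subgroup. No non-trivial horizontal character of that subgroup of size at most $\cL^B$ satisfies \eqref{smooth} for $g'$ with $\cL^B$ in place of $\cL^{O(1)}$.

Split $\mathcal B$ into $\cL^{O(1)}$ products of progressions, on each of which $\gamma\Gamma$ is constant and $\epsilon$ varies by at most $1/\cL$. On each piece our nilsequence is, up to $O(1/\cL)$, one of complexity $\cL^{O(1)}$ built from a conjugate of $g'$. Its mean value gives a negligible contribution, by Cauchy--Schwarz and Lemma \ref{major}. If $B$ is large enough, Proposition \ref{minor} bounds the total contribution of the mean zero parts by $1/\cL$. So \eqref{goal} is $O(\log^{O(1)-A}X)$, and the theorem follows.\qed

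\section{The $W$-trick}\label{sec-w}

We now prove Theorem \ref{main}. For $b\in[W]$ coprime to $W$, let $\Lambda'_{b,W}(x)=\frac{\varphi(W)}W\Lambda'(Wx+b)$, where $\Lambda'$ is the restriction of $\Lambda$ to the primes. We view this as a function on $\Z/N\Z$, identified with $[N]$.

Split $n$ and $m$ into residue classes modulo $W$, and rename $N/W$ and $M/W$ as $N$ and $M$. The reduction in \cite[\S5]{tz} needs only that the differences $P_i-P_j$ are non-constant. It leaves us to prove
\begin{equation}\label{tricked}
\cA(\Lambda'_{b_1,W},\dots,\Lambda'_{b_k,W})=1+o(1),
\end{equation}
where the $R_i$ are tame and $\deg(R_i-R_j)=\deg(P_i-P_j)$.

Fix $s$ sufficiently large in terms of $d,k,r$. We use the transference principle of Tao and Ziegler, which rests on the densification method of Conlon, Fox and Zhao \cite{cfz}.

\begin{proposition}[Dense models]\label{model}
There are bounded functions $f_1,\dots,f_k$, and a quantity $B_*=N^{o(1)}$ exceeding every tame number, such that
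$$\cA(\Lambda'_{b_1,W},\dots,\Lambda'_{b_k,W})=\cA(f_1,\dots,f_k)+o(1)$$
and $\|\Lambda'_{b_i,W}-f_i\|_{U^s_{q[M/B_*]}}=o(1)$ for all tame $q\ge1$.
\end{proposition}

\begin{proof}
Apply \cite[Theorem 4.1 and Corollary 3.8]{tz} with $d_0=1$. They give the first assertion, and the second for $q\le A^{D_*}$ and $B_*=A^{2D_*+1}$, where $D_*\ge s$ is fixed. In that paper $A=W^{1/\kappa}$, where $N^\kappa$ is the sieve level. However, $A$ enters the sieve estimates only through \cite[Theorem A.1]{tz}, which allows coefficients of size $A^C$ for any fixed $C$. So the proofs hold with $A=W^j$ for every large fixed $j$, and the bound on $f_i$ still depends only on $\kappa$. Let $j\to\infty$ slowly.
\end{proof}

Let $F=f_i-1$ and $b=b_i$. For $X\asymp WN$ put $\lambda(x)=\frac{\varphi(W)}W(\Lambda-\Lambda^\sharp)(Wx+b)$.

\begin{lemma}\label{compare}
Let $q[-H,H]\in\cY_e$ have diameter $o(N)$, where $e\ge1$. Then
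$$\E_x\sup_\Psi|\E_{n\in[-H,H]}(F-\lambda)(x+qn)\Psi(n)|=o(1),$$
the supremum being over nilsequences of degree less than $s$ and any fixed complexity.
\end{lemma}

\begin{proof}
Ignoring prime powers, $F-\lambda$ is the sum of $f_i-\Lambda'_{b,W}$ and $\Lambda^\sharp_{b,W}-1$, where $\Lambda^\sharp_{b,W}$ is defined in the same way as $\Lambda'_{b,W}$. Put $Q=q[M/B_*]$.

Both summands have $U^s_Q$ norm $o(1)$. For the first this is Proposition \ref{model}. For the second, expand the norm and use the fundamental lemma. The local factor at a prime $p>w$ is $1+O(p^{-2})$ if $p\nmid q$, and $1+O(1/p)$ otherwise. Since $q$ is tame, $\sum_{p\mid q,\,p>w}1/p\ll1/\log w$, so every term of the expansion is $\pm1+o(1)$.

Let $E$ be either summand. It has a majorant, $\Lambda'_{b,W}+O(1)$ or $\Lambda^\sharp_{b,W}+1$, of bounded $U^s_Q$ norm. By the upper bound sieve, this majorant has bounded mean on every translate of $q[-H,H]$.

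Suppose that the supremum for $E$ is $\gg1$ for a positive proportion of $x$. The converse to the inverse theorem needs only a bounded mean \cite[Corollary 11.6]{gt-linear}. So for these $x$, the function $n\mapsto E(x+qn)1_{|n|\le H}$ has $U^s$ norm $\gg1$ on a cyclic group of size $\asymp H$. Its $U^s_{[M/B_*]}$ norm is at least as large. Average the $2^s$-th powers over $x$. As $M/B_*=o(H)$, the majorant shows that the cutoff contributes an error $o(1)$. Hence $\|E\|_{U^s_Q}\gg1$, a contradiction.
\end{proof}

\begin{proposition}[Uniformity of the dense models]\label{uniform}
Let $t\ge1$ with $t(t+1)\le s$, and let $1\le e\le d$.
\begin{itemize}
\item[(i)] If $\vartheta e>1/3$, then $F$ is $U^t(\cY_e)$-null.
\item[(ii)] If $\vartheta e>1-2/c$, then $F$ is $U^1(\cY_e)$-null.
\item[(iii)] If $\vartheta e>1-2/c$ and $M^d\ge N\log^{-O(1)}N$, then $F$ is null for $(\cY_e,\cY_d,\dots,\cY_d)$, with $t$ copies of $\cY_d$.
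\end{itemize}
\end{proposition}

\begin{proof}
For (i) we use \cite[Theorem 1.1(ii)]{mrstt}. For $X^{1/3+\eps}\le Y\le X^{1-\eps}$ and a fixed Lipschitz function $\Phi$ on a fixed nilmanifold, it states that
$$\sup_g\sup_{P\subset(x,x+Y]}\Big|\sum_{n\in P}(\Lambda-\Lambda^\sharp)(n)\Phi(g(n)\Gamma)\Big|\le Y\log^{-A}X$$
for $x\in[X,2X]$ outside a set of measure $O_A(X\log^{-A}X)$. Here $g$ ranges over polynomial sequences and $P$ over progressions. Longer intervals can be subdivided. Together with Theorem \ref{tools}(iii) and Lemma \ref{compare}, this proves (i). Part (ii) follows in the same way from Theorem \ref{short} with $\Psi=1$.

Suppose that (iii) fails. Then there are $Q_d\in\cY_d$, and $q[-H,H]\in\cY_e$ refining it, such that the function
$$G(x,n)=F(x+qn)\overline{F(x)}\qquad(|n|\le2H)$$
has $U^t_{Q_d}$ norm $\gg1$ in the $x$ direction. So $G$ correlates with its dual function
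$$D(x,n)=\E_{k\in(Q_d-Q_d)^t}\prod_{\omega\ne0}\cC^{|\omega|+1}\big(F(x+qn+\omega\cdot k)\overline{F(x+\omega\cdot k)}\big).$$

This function is anti-uniform for $U^t_{Q_d}$. It is also anti-uniform for the $U^{t+1}$ norm along $[-H/W,H/W]$ in the $n$ direction. To see this, substitute $n\to n+j_0+\dots+j_t$ and $k_i\to k_i-qj_i$ in $\langle D,v\rangle$, and average over $|j_i|\le H/W$. Every factor of $D$ then omits some $j_i$, so \eqref{box} applies.

By Theorem \ref{tools}(i), $G$ has a large $U^{t(t+1)}$ norm jointly in $(x,n)$. By the inverse theorem, it correlates with a nilsequence $\Psi(x,n)$ on a positive proportion of the translates $I\times J$ of some box. Here $I$ is a translate of a member of $\cY_d$, and $qJ$ is a translate of a member of $\cY_e$. As $F$ is bounded, on these translates
$$\E_{x\in I}|\E_{n\in J}F(x+qn)\Psi(x,n)|\gg1.$$
A positive proportion of them have $WI+b\subset[X,2X]$ for a single $X\asymp WN$. By Lemma \ref{compare}, for one of these we may replace $F$ by $\lambda$. But $|I|\ge X\log^{-O(1)}X$, and $|J|\ge X^\theta$ for some $\theta>1-2/c$. Polynomial sequences extend from a sublattice to $\Z^2$, so this contradicts Theorem \ref{short}.
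\end{proof}

It remains to show that $\cA(f_1,\dots,f_k)=1+o(1)$. We replace the $f_i$ by $1$ one at a time, deleting the corresponding polynomial each time.

If $P_i$ is not crowded, it can be deleted by Proposition \ref{cluster} with $C=\{i\}$ and Proposition \ref{uniform}(i). So we may assume that only crowded polynomials remain.

In case (a), the remaining family is graded. We delete a member of its closest pair, using Corollary \ref{control}(a) and Proposition \ref{uniform}(ii), and repeat.

In case (b), suppose that two remaining polynomials share a degree $d$ component. Let $C$ be the set of all remaining polynomials with that component. We delete a member of the closest pair of $C$, using Corollary \ref{control} and Proposition \ref{uniform}(ii) or (iii). Once all degree $d$ components are distinct, Proposition \ref{cluster} and Proposition \ref{uniform}(i) apply with $e=d$.

In either case we end with a single function, whose mean is $1+o(1)$ by Proposition \ref{uniform}(ii). This proves \eqref{tricked}, and with it Theorem \ref{main}.\qed

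\appendix

\section{The zero density estimate}\label{app}

Guth and Maynard state their density theorem for $\zeta$. We repeat their deduction for $L(s,\chi)$, to confirm that $30/13$ is a density exponent. For $\sigma\le7/10$ the bound follows from the Ingham--Montgomery estimate $(qT)^{3(1-\sigma)/(2-\sigma)+\eps}$ \cite[Chapter 12]{mont}. For $\sigma\ge4/5$ it follows from Jutila's estimate $(qT)^{2(1-\sigma)+\eps}$ \cite{jutila}. So let $7/10\le\sigma\le4/5$. We suppress factors $T^{O(\eps)}$.

The zero detection method of \cite[Chapter 12]{mont} bounds the number of zeros by $T^{2-2\sigma}+R$. Here $R$ counts $1$-separated points $t\ll T$ at which a Dirichlet polynomial $\sum_{n\asymp Y}b_nn^{it}$, with $|b_n|\le1$ and $T^\eps\le Y\le T^{1/2+\eps}$, has size at least $Y^\sigma$. After raising it to a bounded power, we may assume instead that $T^{10/13}\le Y\le T^{15/13}$. The mean value theorem and \cite[Theorem 1.1]{gm}, which allows arbitrary bounded coefficients, give
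$$R\ll Y^{2-2\sigma}+TY^{12/5-4\sigma}+\min(TY^{1-2\sigma},Y^{18/5-4\sigma}).$$
These three terms are at most $T$ to the powers
$$\frac{30(1-\sigma)}{13},\qquad\frac{37-40\sigma}{13},\qquad\frac{18-20\sigma}{13-10\sigma}.$$
The second is at most the first because $\sigma\ge7/10$. The third is at most the first because $300\sigma^2-430\sigma+156>0$ for all real $\sigma$.

\end{document}
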